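# Orientation rule for two-dimensional dark-in-bright dipolar Bose-Einstein condensate solitons on a one-dimensional optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which dark-in-bright solitons are supported by the three-dimensional dipolar Gross-Pitaevskii equation with a one-dimensional optical lattice perpendicular to the polarization. For every lattice depth, we prove that they exist if and only if the scattering length $a$ is below the dipolar length $a_{\rm dd}$ and the notch is perpendicular to the polarization. One of the two families reported from simulations therefore does not exist, and a real initial state with its symmetry must collapse or spread ballistically. For the other family we prove nonlinear stability on deep lattices against parity-preserving perturbations, for every $a<a_{\rm dd}$. The stable window of atom numbers starts at an asymptotically sharp threshold, and its relative width diverges as $a\to a_{\rm dd}$.

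## 1. Introduction

Self-trapping of a Bose-Einstein condensate (BEC) in more than one direction is difficult, since a contact attraction strong enough to stop spreading also causes collapse. The dipolar interaction offers a way out. Quasi-two-dimensional (quasi-2D) bright dipolar solitons have been predicted in a harmonic trap [1, 2] and on a one-dimensional optical lattice (OL) [3]. Their minimum atom number was recently studied variationally and numerically [4].

Dipolar forces can also protect the notch of a dark soliton in an extended condensate [5, 6]. Adhikari reported self-trapped quasi-2D states with a notch, called dark-in-bright solitons, in a harmonic trap [7] and then on an OL [8]. With the lattice along $y$ and the dipoles along $z$, the simulations of [8] gave two families, odd in $x$ and odd in $z$. Both were described as stable and as accessible by phase imprinting.

To our knowledge, the evidence for these states is entirely numerical. The closest rigorous results concern nodeless states. These are free dipolar solitary waves, which exist exactly for $a<a_{\rm dd}$ [9], and stable local energy minima, in a fully trapped dipolar BEC [10] or a partially trapped nondipolar one [11].

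In this paper we settle the existence question for the three-dimensional Gross-Pitaevskii (GP) equation of [8]. A notch can only be perpendicular to the polarization, and with this orientation it occurs for all $a<a_{\rm dd}$ and all lattice depths (theorem 1). On a deep lattice we construct such solitons that are stable for all time under small changes of the scattering length and small odd perturbations (theorem 2). Finally, we show that a state odd in $x$ cannot relax to a soliton (theorem 3).

The nonexistence proof combines a half-space identity of Esteban–Lions type [12] with reflection positivity of the Coulomb kernel [13]. Related reflection identities were used in [14] to prove symmetry of minimizers. The idea that long-range attraction binds two lobes of opposite sign is due to Ghimenti and Van Schaftingen [15], for the isotropic Choquard equation. For stability we use local minimization [10, 11] and the Cazenave–Lions argument [16]. The required energy barrier comes from a dipolar term cubic in the inverse size, which is visible in trial-function calculations [4]. Here we bound it from below for arbitrary wave functions.

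## 2. Mean-field model

In the units of [8], a condensate of $N$ atoms obeys

$$i\partial_t\phi=\Big[-\tfrac12\nabla^2+V(y)+g\rho+g_{\rm dd}V_{\rm dd}*\rho\Big]\phi,\qquad V=\tfrac s2\sin^2y. \tag{1}$$

Here $\rho=|\phi|^2$, $\int\rho=1$, $g=4\pi aN$ and $g_{\rm dd}=3a_{\rm dd}N>0$. The kernel is $V_{\rm dd}(\mathbf R)=(1-3\cos^2\theta)/|\mathbf R|^3$, with $\theta$ measured from the $z$ axis. We treat $N$ as a continuous parameter. Since $\hat V_{\rm dd}=\frac{4\pi}3(3k_z^2/k^2-1)$, the interaction potential equals $-\beta\rho+\Phi$, where

$$\hat\Phi=\gamma\frac{k_z^2}{k^2}\hat\rho,\qquad \beta=4\pi N(a_{\rm dd}-a),\qquad \gamma=12\pi Na_{\rm dd}. \tag{2}$$

Let $\mu_0$ be the bottom of the spectrum of $-\frac12\partial_y^2+V$. Let $\chi$ be the corresponding positive, even, periodic Bloch function, normalized on one cell. We write $\|\cdot\|_p$ for the $L^p$ norm, omitting $p=2$. For $u\in H^1(\mathbb R^3)$ with $\rho=|u|^2$, define

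$$T=\tfrac12\|\partial_xu\|^2+\tfrac12\|\partial_zu\|^2,\qquad Y=\int\big[\tfrac12|\partial_yu|^2+(V-\mu_0)\rho\big]\ge0,$$

$$M=\|u\|^2,\qquad Q=T+Y,\qquad D(\rho)=\int\frac{k_z^2}{k^2}|\hat\rho|^2\frac{d\mathbf k}{(2\pi)^3},\qquad A=\beta\|\rho\|^2-\gamma D(\rho).$$

The energy measured from the band bottom is $E=Q-A/2$.

A *soliton* is a solution $e^{-i\mu t}u$ with $u\in H^1$ and $M(u)=1$, so that

$$\big[-\tfrac12\nabla^2+V-\beta\rho+\Phi\big]u=\mu u. \tag{3}$$

Galilean boosts set it in motion in the $x$–$z$ plane. It is *dark-in-bright* if it is odd under reflection in some plane parallel to the $y$ axis, called the notch.

We use the following standard facts.

* Equation (1) is locally well posed in $H^1$. It conserves $M$, $E$, parity in $x$ or $z$, and $H^2$ regularity. A solution continues as long as $\|\nabla\phi\|$ stays bounded [17, 18]. Otherwise we say that it collapses.
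* By elliptic regularity, an $H^1$ solution of (3) lies in every $H^m$, so its interaction potential is bounded and vanishes at infinity. Hence a nonzero solution cannot vanish on an open set [19]. If $\mu<\mu_0$, then $e^{\alpha|\mathbf r|}u\in H^1$ for some $\alpha>0$ [20].
* Summing the Gagliardo–Nirenberg inequality over unit cubes $K$ gives, as in [21],
$$\|u\|_4^4\le C\|u\|_{H^1}^3\sup_K\|u\|_{L^2(K)}. \tag{4}$$
* On $\mathbb R^2$ one has $\|f\|_4^4\le(2/M_T)\|f\|^2\|\nabla f\|^2$, where $M_T\approx11.70$ is the Townes mass. Equality holds for the Townes profile $\psi_T$, which we scale to $\|\psi_T\|=\|\nabla\psi_T\|=1$ [22]. Applying this to each half of an odd function gives
$$\|f\|_4^4\le M_T^{-1}\|f\|^2\|\nabla f\|^2\qquad(f\text{ odd in }z). \tag{5}$$

The letters $c$ and $C$ denote positive constants that may change from line to line.

## 3. Analytical Results

We begin with the domain of existence.

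**Theorem 1.** *Let $s\ge0$.*

*(i) There is no soliton for $a\ge a_{\rm dd}$.*

*(ii) For all $a$, $N$ and $\mu$, the notch of a dark-in-bright soliton is a plane $z=\mathrm{const}$. In particular, no soliton is odd in $x$.*

*(iii) If $a<a_{\rm dd}$, then for every $\mu<\mu_0$ there are $N>0$ and a soliton with chemical potential $\mu$ that is odd in $z$ and positive for $z>0$.*

The first lemma bounds the dipolar terms from below. The second gives the force between the two halves of a state odd in $x$.

**Lemma 1.** *Let $f\ge0$ on $\mathbb R^n$, with $z$ one of the coordinates. Suppose that $\int f\le1$ and that $f$ has mass at least $m>0$ in a ball of radius $R$. Then*

$$\|\partial_zf\|^2\ge cm^3/R^4\quad(n=2),\qquad D(f)\ge cm^3/R^3\quad(n=3).$$

*Proof.* Centre the ball at the origin. Let $b(z)=z$ for $|z|\le R$. Continue $b$ on both sides with slope $-m/2$ until it reaches zero, and by zero beyond. Multiply it by a cutoff in the other variables, with values in $[0,1]$, equal to 1 up to radius $R$ and to 0 beyond $2R$.

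The product $\zeta$ has $\partial_z\zeta=1$ on the ball and $\partial_z\zeta\ge-m/2$ everywhere. Hence $\int f\partial_z\zeta\ge m/2$. Also $|\zeta|\le R$ and $|\nabla\zeta|\le C$, on a support of volume at most $CR^n/m$. The claims follow because $\int f\partial_z\zeta$ is at most $\|\partial_zf\|\,\|\zeta\|$ and at most $D(f)^{1/2}\|\nabla\zeta\|$. ∎

**Lemma 2.** *Let $\phi$ be an $H^2$ solution of (1) that is odd in $x$. Define*

$$P={\rm Im}\int_{x>0}\bar\phi\,\partial_x\phi,\qquad h(y,z)=\int_{x'>0}\frac{x'\rho(\mathbf r')\,d\mathbf r'}{2\pi|\mathbf r'-(0,y,z)|^3}.$$

*Let $m_R$ be the supremum of the mass in a ball of radius $R$ centred on the plane $x=0$. Then, for every $R$,*

$$2\frac{dP}{dt}=\int_{x=0}\big(|\partial_x\phi|^2+\gamma|\partial_zh|^2\big)\,dy\,dz\ \ge\ c\gamma\frac{m_R^3}{R^4}. \tag{6}$$

*In particular, $dP/dt>0$.*

*Proof.* Let $H$ be the operator in brackets in (1). Since $\phi=0$ at $x=0$, integration by parts gives

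$$\frac{dP}{dt}=2\,{\rm Re}\int_{x>0}\overline{H\phi}\,\partial_x\phi=\frac12\int_{x=0}|\partial_x\phi|^2-\int_{x>0}\rho\,\partial_x\Phi .$$

The terms containing $\partial_y^2$, $\partial_z^2$, $V$ and $\beta$ have dropped out, being $x$ derivatives of quantities that vanish at $x=0$.

Let a tilde denote the Fourier transform in $(y,z)$, with wave vector $\mathbf q$. By (2),

$$-\partial_x\tilde\Phi(x,\mathbf q)=\frac\gamma2q_z^2\int{\rm sgn}(x-x')\,e^{-q|x-x'|}\tilde\rho(x',\mathbf q)\,dx'.$$

Multiply by $\overline{\tilde\rho(x,\mathbf q)}$ and integrate over $x>0$ and $\mathbf q$. The integrals converge absolutely because $\rho\in H^1$. The region $x'>0$ has an antisymmetric kernel and contributes nothing to the real part. In the region $x'<0$ the kernel factorizes. Since $\rho$ is even in $x$, we obtain

$$-\int_{x>0}\rho\,\partial_x\Phi=\frac\gamma2\int q_z^2\Big|\int_0^\infty e^{-qx}\tilde\rho(x,\mathbf q)\,dx\Big|^2\frac{d\mathbf q}{(2\pi)^2}.$$

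The inner integral is $\tilde h$, because $e^{-qx}$ is the transform of the Poisson kernel. This proves the equality in (6).

We have $h\ge0$ and $\int h=1/2$. For $x'\le R$, the Poisson kernel has mass $1-x'/\sqrt{x'^2+R^2}>1/4$ within distance $R$ of its centre. A ball of mass $m$ centred on the plane therefore gives $h$ a mass of at least $m/8$ in a disc of radius $2R$. Lemma 1 gives the inequality. ∎

*Proof of theorem 1(i).* Put $U=(-\nabla^2)^{-1}\partial_z\rho$ and $\nabla_\perp=(\partial_x,\partial_y)$. Then $\Phi=-\gamma\partial_zU$, $D=\|\nabla U\|^2$ and $\Phi\,\partial_z\rho=\gamma\,\partial_zU\,\nabla^2U$. Multiply (3) by $2\partial_z\bar u$, take the real part and integrate over $x$ and $y$. This shows that

$$\int\Big[\tfrac12|\nabla_\perp u|^2-\tfrac12|\partial_zu|^2+(V-\mu)\rho-\tfrac\beta2\rho^2+\tfrac\gamma2\big(|\partial_zU|^2-|\nabla_\perp U|^2\big)\Big]dx\,dy$$

is independent of $z$. It is integrable in $z$, so it is zero. Subtract its integral from the identity obtained by testing (3) with $\bar u$. The result is

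$$\|\partial_zu\|^2+\tfrac\gamma2\|\partial_zU\|^2+\tfrac{3\gamma}2\|\nabla_\perp U\|^2=\tfrac\beta2\|\rho\|^2 ,$$

which forces $\beta>0$. ∎

*Proof of theorem 1(ii).* Let $\mathbf e'$ be the mirror image of the polarization $\mathbf e_z$ in the notch. Reflecting (3) shows that $u$ also solves the equation with polarization $\mathbf e'$. The two dipolar potentials thus agree wherever $u\ne0$. This set is dense, so they agree everywhere.

Since $\hat\rho$ is continuous and $\hat\rho(0)=1$, it follows that $(\mathbf k\cdot\mathbf e')^2=k_z^2$ for all small $\mathbf k$. Hence $\mathbf e'=\pm\mathbf e_z$, and the notch is $z=\rm const$ or $x=\rm const$. In the second case, translate it to $x=0$. Then $P$ is constant in time, contrary to lemma 2. ∎

From here until theorem 3, "odd" means odd in $z$. For any $v\in H^1$ define the odd pair

$$v^L(\mathbf r)=v(x,y,z-L)-v(x,y,-z-L).$$

For $G=M,Q,A$ we have $G(v^L)\to2G(v)$ as $L\to\infty$. The next two lemmas show that finite separation is favourable, and describe how an odd sequence can lose compactness.

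**Lemma 3.** *Let $v\neq0$ and $e^{\alpha|\mathbf r|}v\in H^1$. For large $L$ there is an odd $p_L$ with*

$$M(p_L)=2M(v),\qquad Q(p_L)=2Q(v)+O(e^{-\alpha L/4}),\qquad A(p_L)\ge2A(v)+cL^{-3}.$$

*Proof.* Cut $v$ off smoothly between radii $L/4$ and $L/2$, and restore its norm. The result $w$ satisfies $\|w-v\|_{H^1}=O(e^{-\alpha L/4})$. Take $p_L=w^L$. Its lobes have disjoint supports and densities $\rho_1,\rho_2$, so the only cross term is the contribution $-2g_{\rm dd}\int\rho_1\,V_{\rm dd}*\rho_2$ to $A$. A vector joining the lobes lies within distance $L$ of $\pm2L\mathbf e_z$. For such a vector $\cos^2\theta\ge3/4$, and so $V_{\rm dd}\le-\frac54(3L)^{-3}$. ∎

**Lemma 4.** *Let $u_n$ be odd and bounded in $H^1$, with $\|u_n\|_4\ge c$. After translations in $x$, lattice translations in $y$ and passage to a subsequence, $u_n=p_n+r_n$ with*

$$G(u_n)=G(p_n)+G(r_n)+o(1),\qquad G=M,Q,A.$$

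*Here, for some $v\neq0$, either (a) $p_n=v$ is odd, or (b) $p_n=v^{L_n}$ with $L_n\to\infty$.*

*Proof.* By (4), some unit cube carries mass at least $c$. By translations and oddness we may place it within bounded distance of $L_n\mathbf e_z$, with $L_n\ge0$. If $L_n$ is bounded, let $v$ be a weak limit of $u_n$. Otherwise let $v$ be a weak limit of $u_n(\cdot+L_n\mathbf e_z)$. Rellich's theorem gives $v\ne0$.

Seen from the centre of any copy of $v$ in $p_n$, the remainder $r_n$ tends to zero weakly in $H^1$ and strongly in $L^4_{\rm loc}$. This removes the cross terms in $M$ and $Q$. It also gives $\|p_nr_n\|\to0$, and $|r_n|^2\rightharpoonup0$ in $L^2$ as seen from those centres. Since $A$ is a bounded, translation-invariant quadratic form of $\rho\in L^2$, its cross terms vanish too. ∎

*Proof of theorem 1(iii).* Fix any $N$. The form $J=Q+(\mu_0-\mu)M$ is equivalent to the squared $H^1$ norm. Let $S$ be the supremum of $A/J^2$ over nonzero odd functions. It is finite by Sobolev's inequality. It is positive because $\beta>0$ and $D(\rho)/\|\rho\|^2\to0$ when a state is stretched along $z$.

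Apply lemma 4 to a maximizing sequence with $J=1$, and let $\sigma=\lim J(p_n)\in(0,1]$. Then $S\le S[\sigma^2+(1-\sigma)^2]$. Hence $\sigma=1$ and $r_n\to0$ in $H^1$.

In case (b), $J(v)=1/2$ and $A(v)=S/2$. Testing with $f^L$ and letting $L\to\infty$ shows that $A(f)\le2SJ(f)^2$ for every $f\in H^1$. So $v$ is an unrestricted maximizer, and its Euler–Lagrange equation says that $v/\sqrt S$ solves (3). It therefore decays exponentially. Lemma 3 now gives $A(p_L)/J(p_L)^2>S$, a contradiction.

Thus case (a) holds and $v$ is an odd maximizer. So is ${\rm sgn}(z)|v|$, and we rename it $v$. Both sides of (3) are odd, so stationarity under odd variations implies that $v/\sqrt S$ solves (3). It is positive for $z>0$ by the strong maximum principle. Normalizing it replaces $N$ by $NM(v)/S$. ∎

We turn to stability. Define

$$N_0=\frac{M_T}{4\pi(a_{\rm dd}-a)I},\qquad I=\int_{\rm cell}\chi^4dy\simeq\frac{s^{1/4}}{\sqrt{2\pi}}\quad(s\to\infty). \tag{7}$$

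**Theorem 2.** *For every ratio $a/a_{\rm dd}<1$ there are $\kappa>1$ and $s_0$ with the following properties. Let $s\ge s_0$ and*

$$\big(1+e^{-\sqrt s/4}\big)N_0\le N\le\kappa N_0. \tag{8}$$

*(i) For a suitable $\Lambda>0$, the energy has a negative minimum among odd states with $M=1$ and $Q<\Lambda$. The set $\mathcal G$ of minimizers consists of solitons that vanish only on $z=0$.*

*(ii) For each $\eta>0$ there is $\eta'>0$ such that the following holds. Any odd normalized state within $H^1$ distance $\eta'$ of $\mathcal G$, evolved with any scattering length within $\eta'$ of $a$, exists for all time and stays within distance $\eta$ of $\mathcal G$.*

*For $a/a_{\rm dd}$ near 1 one may take $\kappa=c(1-a/a_{\rm dd})^{-1/2}$, with $c$ an absolute constant. The threshold $N_0$ is sharp for wide states: if $N\le N_0$, every odd normalized state with sufficiently small $Q$ has $E>0$.*

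*Proof.* **Step 1: one lattice cell.** Measure lengths in units of $s^{-1/4}$, keeping the same symbols. A cell is now $|y|\le\ell=\pi s^{1/4}/2$. On it $2y^2/\pi^2\le V\le y^2/2$, and $V\to y^2/2$ locally uniformly as $s\to\infty$.

Being even, periodic and positive, $\chi$ is the Neumann ground state of the cell. The lower bound on $V$ confines the low eigenfunctions uniformly in $s$, so they converge to those of the harmonic oscillator. Thus the Neumann gap tends to 1, $I\to(2\pi)^{-1/2}$, and $\chi$ is uniformly bounded. Also $\mu_0\le1/2$.

Testing the equation for $\chi$ with $e^{y^2/2}\chi$ gives

$$\int_{\rm cell}(V-\mu_0-y^2/8)\,e^{y^2/2}\chi^2dy\le0.$$

As $2/\pi^2>1/8$, we get $\int_{\rm cell} e^{y^2/2}\chi^2\le C$. The mass of $\chi$ within unit distance of the cell ends is therefore at most $C\tau$, where $\tau=e^{-\sqrt s}$.

Write $N/N_0=1+\delta$. Then $\beta I=(1+\delta)M_T$ and $\gamma=3\beta/(1-a/a_{\rm dd})$. The constants below may depend on $a/a_{\rm dd}$, but not on large $s$.

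**Step 2: an energy barrier.** We find $\Lambda>0$ and $\kappa>1$ such that, for $N_0\le N\le\kappa N_0$,

$$E(u)>0\quad\text{for all odd }u\text{ with }M\le1\text{ and }\Lambda\le Q\le2\Lambda. \tag{9}$$

Let $0\le\delta\le1$, and let $u$ be odd with $M\le1$ and $Q=\varepsilon^2\in(0,1]$. In the slab over the $j$th cell write $u=v+w$, where $v=u_j(x,z)\chi(y)$ and $u_j=\int_{{\rm cell}\,j}\chi u\,dy$. Each $u_j$ is odd, $\|u_j\|\le1$, and $\sum_j\|\nabla u_j\|^2\le2T$.

The form $Y$ is the sum of the Neumann forms of the cells, and $\chi$ is a null vector of each. The gap therefore gives $\|w\|^2\le CY$ and $\sum_j\|w\|^2_{H^1({\rm slab}\,j)}\le C\varepsilon^2$. Sobolev's inequality in each slab yields $\|w\|_4^4\le C\varepsilon^4$.

By (5) and the planar inequality $\|f\|_6^6\le C\|f\|^2\|\nabla f\|^4$,

$$\tfrac\beta2\|v\|_4^4\le(1+\delta)T,\qquad\|v\|_6^3\le C\varepsilon^2.$$

Using $|u|^4\le|v|^4+C|v|^3|w|+C|w|^4$, we find

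$$E\ge-\delta T+Y-C\varepsilon^2\sqrt Y-C\varepsilon^4+\tfrac\gamma2D\ \ge\ -\delta\varepsilon^2-C_1\varepsilon^4+\tfrac\gamma2D. \tag{10}$$

Suppose that $E\le0$. Then $\|u\|_4^4\ge2\varepsilon^2/\beta$. The function $\varepsilon^{-1}u(x/\varepsilon,y,z/\varepsilon)$ thus has $L^4$ norm at least $c$, and its $H^1$ norm is at most $C$. By (4) it has mass at least $c$ in a unit cube. So $u$ has mass at least $c$ in a ball of radius $1/\varepsilon$, and lemma 1 gives $\frac\gamma2D\ge c_1\varepsilon^3$. Now (10) implies

$$\delta\ge c_1\varepsilon/2\qquad\text{whenever }\varepsilon\le\varepsilon_0:=\min\{1,c_1/(2C_1)\}.$$

This proves (9) with $\Lambda=\varepsilon_0^2/2$ and $\kappa=1+\min\{1,c_1\sqrt\Lambda/4\}$.

For $\delta=0$ the same argument gives $E>0$ whenever $0<Q\le\varepsilon_0^2$. This extends to $N<N_0$, because $E$ is affine in $N$ and equals $Q$ at $N=0$. The sharpness statement follows.

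For $a$ close to $a_{\rm dd}$ there is a second barrier. Let $a\ge0$, $\nu=(1-a/a_{\rm dd})^{1/2}$ and $\mathbf p=(k_x,k_y)$. The symbol $\beta-\gamma k_z^2/k^2$ of $A$ is at most $\beta$, and is positive only if $|k_z|\le\nu p$. Let $\check\rho(\mathbf p,z)$ be the transform in $(x,y)$. Then Minkowski's inequality gives

$$A\le C\beta\nu\int p\Big(\int|\check\rho|\,dz\Big)^2d\mathbf p\le C\beta\nu\Big(\int\|\rho(\cdot,z)\|_{\dot H^{1/2}(\mathbb R^2)}dz\Big)^2\le C\beta\nu\|u\|_{H^1}^4.$$

The last step uses $\|\rho\|_{\dot H^{1/2}}\le C\|\nabla_\perp\rho\|_{4/3}\le C\|u\|_4\|\nabla_\perp u\|$ on each plane. For $M\le1$ and $1\le Q\le2$ we get $E\ge1-C\nu N/N_0$, with $C$ absolute. So (9) also holds with $\Lambda=1$ and $\kappa=c/\nu$. The remaining steps apply to either barrier.

**Step 3: a state of negative energy.** Let $\zeta$ vanish outside one cell and equal 1 except within unit distance of its ends. Put $\chi_1=\zeta\chi/\|\zeta\chi\|$ and, for $0<\lambda\le1$,

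$$f=2^{-1/2}\lambda\,\psi_T(\lambda x,\lambda z)\,\chi_1(y).$$

Then $M(f)=1/2$ and $T(f)=\lambda^2/4$. By step 1, $Y(f)\le C\int\zeta'^2\chi^2\le C\tau$ and $\int\chi_1^4\ge I-C\tau$. The transform of $\chi_1^2$ is bounded by 1, and $\int(k_z^2/k^2)\,dk_y\le\pi|k_z|$. Hence $D(|f|^2)\le C\lambda^3$, and

$$E(f)\le-\tfrac14\delta\lambda^2+C\lambda^3+C\tau .$$

Take $\lambda=c\delta$ with $c$ small. By (8), $\delta^3\ge\tau^{3/4}$, so for large $s$ we have $E(f)<0$ and $2Q(f)<\Lambda$. The normalized pair $f^L$, with $L$ large, shows that

$$E_*:=\inf\{E(u):u\text{ odd},\ M=1,\ Q<\Lambda\}$$

is negative. It is finite by Sobolev's inequality.

**Step 4: compactness.** We first claim that

$$E(u)\ge M(u)^2E_*\quad\text{for odd }u\text{ with }M\le1,\ Q\le2\Lambda. \tag{11}$$

Only the case $E(u)<0$ needs proof. For $1\le\xi\le1/M(u)$ we have $E(\sqrt\xi u)\le\xi^2E(u)<0$. By (9) and continuity, this path stays in $Q<\Lambda$. Its endpoint is normalized, which gives (11).

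Any minimizing sequence has $A\ge-2E_*+o(1)$, so lemma 4 applies. Let $\sigma=\lim M(p_n)\in(0,1]$. Both pieces have $Q\le\Lambda+o(1)$. We apply (11) to each, after multiplying by a factor tending to 1 if necessary, and obtain

$$E_*\ge[\sigma^2+(1-\sigma)^2]E_* .$$

Since $E_*<0$, this forces $\sigma=1$. Then $r_n\to0$ in $L^2$ and $L^4$, so $E_*\ge E_*+\limsup Q(r_n)$. Hence $r_n\to0$ in $H^1$.

In case (b), $M(v)=1/2$, $Q(v)\le\Lambda/2$ and $2E(v)=E_*$. Applying (11) to distant pairs gives $2E(f)\ge E_*$ for every $f$ with $M(f)=1/2$ and $Q(f)<\Lambda$. Thus $v$ is a constrained local minimizer and solves (3), with

$$(\mu-\mu_0)M(v)=2E(v)-Q(v)<0.$$

It therefore decays exponentially. Lemma 3 then gives $E(p_L)<E_*$, contradicting (11).

So case (a) holds. Up to translations, every minimizing sequence has a subsequence converging in $H^1$, and by (9) the limit has $Q<\Lambda$. Hence $\mathcal G$ is nonempty and its elements solve (3). If $u\in\mathcal G$, then ${\rm sgn}(z)|u|\in\mathcal G$, and the maximum principle gives $u\ne0$ for $z\neq0$. This proves (i).

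**Step 5: stability.** Take odd normalized initial states approaching $\mathcal G$ and scattering lengths $a_n\to a$. Let $\phi_n$ be the solutions. Their conserved energy functionals differ from $E$ by $o(1)$, uniformly on $\{M=1,\ Q\le2\Lambda\}$. As long as $Q\le2\Lambda$, therefore, $E(\phi_n(t))=E_*+o(1)<0$ uniformly in $t$.

By (9), for large $n$ the value of $Q$ starts below $\Lambda$ and never reaches it. So $\phi_n$ is global. For any times $t_n$ the sequence $\phi_n(t_n)$ is minimizing, and by step 4 its distance from $\mathcal G$ tends to zero. This proves (ii). ∎

For the $^{164}$Dy parameters of [8] ($a_{\rm dd}=132.7a_0$, $a=100a_0$, $s=40$, length unit $1\,\mu$m), the deep-lattice form of (7) gives $N_0\approx540$. The value $N=1000$ used there lies above this threshold. We have not evaluated $\kappa$ and $s_0$, so we do not claim that (8) covers that particular point.

Finally we consider phase imprinting across $x=0$. Let $X(t)=\int|x|\rho$ be the mean distance of the atoms from the notch.

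**Theorem 3.** *For any $a$, $N$ and $s$, let the initial state be in $H^2$ and odd in $x$, with $X(0)<\infty$. Then*

$$X''=\int_{x=0}\big(|\partial_x\phi|^2+\gamma|\partial_zh|^2\big)\,dy\,dz>0. \tag{12}$$

*If the initial state is real, then either the condensate collapses in finite time or $\liminf_{t\to\infty}X(t)/t>0$. Whether or not it is real, if $\|\nabla\phi\|$ stays bounded for $t\ge0$, then $m_R(t)\to0$ for every $R$.*

*Proof.* Test the continuity equation with $\min\{|x|,n\}$ and let $n\to\infty$. This gives $X'=2P$, so (12) follows from (6). Real data have $X'(0)=0$, and then $X'(t)\ge X'(1)>0$ for $t\ge1$.

If $\|\nabla\phi\|$ is bounded, so is $P$. Integrating (6) then gives $\int_0^\infty m_R^3\,dt<\infty$ for every $R$. The continuity equation with a smooth cutoff gives $m_{2R}(t')\ge m_R(t)-C|t-t'|/R$. If $m_R(t)$ did not tend to zero, $\int_0^\infty m_{2R}^3\,dt$ would therefore diverge. ∎

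Theorem 3 covers the odd Gaussian profile of [8]. It also covers the phase-imprinted profile used there, once the jump is smoothed to a real odd function. It excludes localized breathing states odd in $x$ as well as stationary ones.

The repulsion is weak, which may explain why it was missed. As a rough estimate, two pointlike lobes at $x=\pm X$ give $X''=3g_{\rm dd}/(32X^4)$. This is about $2\times10^{-4}$ for 1000 Dy atoms at $X=10$. Such a drift is easily overlooked over a finite time, and the walls of a numerical box can balance it.

The proof of (6) uses only that the trap is independent of $x$, and any real local function of $\rho$ in the potential drops out. The nonexistence of solitons odd in $x$ therefore persists with Lee–Huang–Yang or three-body terms, and with a harmonic trap in place of the OL. For the normal sign of the dipolar interaction, this also excludes two of the three excited families of [7], namely those with a nodal plane containing the polarization axis.

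## 4. Conclusion

On a one-dimensional OL of any depth, dark-in-bright dipolar solitons exist precisely when $a<a_{\rm dd}$ and the notch is perpendicular to the polarization. Lobes placed head to tail attract and bind. Mirror-image lobes of opposite sign placed side by side repel whatever their shape. This establishes one of the two families of [8] and rules out the other.

On deep lattices the allowed family contains solitons that are nonlinearly stable within their parity class, throughout the window (8). This includes small changes of the scattering length, the kind of test used in [8]. We have not established stability against parity-breaking perturbations, which that test does not probe either, and it remains open.
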